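\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ox}{\otimes}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
\renewcommand{\k}{\mathbf{k}}

\title{Spectral Sequences for the Gerstenhaber Algebra of a Hopf Galois Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

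\begin{document}

\begin{abstract}
Negron constructed a multiplicative spectral sequence for the Hochschild cohomology ring of a smash product, and Liu, Nie, Zhou and Zhu extended it to faithfully flat Hopf Galois extensions. We construct such a sequence for every Hopf Galois extension $A\subset R$ with $\Tor^A_{>0}(R,R)=0$. This covers all flat extensions and some non-flat ones, and the condition on $\Tor$ cannot be removed. We prove further that the sequence is one of Gerstenhaber algebras, with an explicit bracket on its second page, and that in characteristic $\ell$ the differentials of $\ell$th powers obey a formula of Kudo type.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $\k$. Fix a Hopf algebra $\Gamma$ and a right $\Gamma$-comodule algebra $R$, with coaction $\rho(r)=r_0\ox r_1$ and subalgebra of coinvariants $A$. The antipode is not assumed bijective. The extension $A\subset R$ is \emph{$\Gamma$-Galois} if the map
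\[
\beta:R\ox_AR\to R\ox\Gamma,\qquad r\ox r'\mapsto rr'_0\ox r'_1
\]
is bijective. We will call it \emph{derived Galois} if, in addition, $\Tor^A_i(R,R)=0$ for all $i>0$. A Galois extension which is flat on either side is derived Galois. Smash products $A\#\Gamma$, crossed products and strongly graded algebras are the basic examples.

For a flat Galois extension, \c{S}tefan \cite{St} gave a spectral sequence which assembles the Hochschild cohomology of $R$ from that of $A$ and the cohomology of $\Gamma$. Negron \cite[Theorem 1.1]{N} produced a multiplicative sequence of this kind for smash products. Liu, Nie, Zhou and Zhu \cite{LNZZ} recently did the same for faithfully flat extensions, assuming a bijective antipode. In this paper we weaken their hypotheses, and we show that the sequence respects the Gerstenhaber bracket as well as the cup product.

Below, an \emph{algebra extension} of $R$ is an algebra $B$ with an algebra map $R\to B$. A \emph{spectral sequence of Gerstenhaber algebras} is a multiplicative one whose pages also carry brackets $E_r^{p,q}\ox E_r^{p',q'}\to E_r^{p+p'-1,q+q'}$ for which the differentials are derivations (see Definition \ref{def:G}). Our main result is as follows.

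\begin{theorem}[Corollary \ref{cor:main}, Proposition \ref{prop:compare}]\label{thm:A}
Let $A\subset R$ be a derived $\Gamma$-Galois extension.
\begin{enumerate}
\item Each algebra extension $B$ of $R$ has a multiplicative spectral sequence
\[
E_2=\Ext_\Gamma(\k,\HH(A,B))\Rightarrow\HH(R,B),
\]
and the convergence respects products.
\item For $B=R$ this is a spectral sequence of Gerstenhaber algebras, converging to $\HH(R,R)$ as a Gerstenhaber algebra. The bracket on $E_2$ is the graded commutator of the operation \eqref{eq:circle}, which is built from the product, $\Gamma$-action and $\Gamma$-coaction on $\HH(A,R)$.
\end{enumerate}
From $E_2$ on, the sequence is isomorphic to \c{S}tefan's when the extension is flat, and to Negron's when $R$ is a smash product.
\end{theorem}

In particular \c{S}tefan's sequence is multiplicative in the full generality in which he defined it. To our knowledge, part (2) is new already for smash products.

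Both parts have versions at the level of cochains. Theorem \ref{thm:inv} provides a $\Gamma$-module dg algebra $\sC(B)$ modelling $\RHom_{A^e}(A,B)$, and a quasi-isomorphism of dg algebras from the Hochschild complex $C(R,B)$ to the derived invariants of $\sC(B)$. Proposition \ref{prop:D} provides a double complex on which the bracket is homogeneous, and a quasi-isomorphism from $C(R,R)$ to it which preserves product and bracket strictly.

In positive characteristic the additional structure determines higher differentials. Write $\circ$ for the operation \eqref{eq:circle} on $E_1$, and put $\eta^{[\ell]}=(\cdots(\eta\circ\eta)\circ\cdots)\circ\eta$, with $\ell$ factors.

\begin{theorem}[Theorem \ref{thm:kudo}]\label{thm:B}
Take $B=R$ and suppose $\k$ has characteristic $\ell>0$. Let $\xi,\eta\in E_1$ satisfy $d_r\xi=\eta$ on some page $E_r$ with $r\geq2$. If $\ell$ is odd, assume $\xi$ has even total degree. Then $\xi^\ell$ survives to $E_{\ell(r-1)+1}$, and there
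\[
d_{\ell(r-1)+1}(\xi^\ell)=\eta^{[\ell]}.
\]
\end{theorem}

So the $\ell^j$th power of an even class in $E_2$ survives to page $\ell^j+1$. The Leibniz rule alone only guarantees page $j+2$.

A single family of examples shows that our hypothesis is strictly weaker than flatness, and that Theorem \ref{thm:A} is false for general Galois extensions.

\begin{theorem}[Theorem \ref{thm:ex}]\label{thm:C}
For each $n\geq2$ the algebra $R=M_2(\mathcal{O}(GL_n))$ is a Galois extension, for a commutative Hopf algebra $\Gamma$, of the path algebra $A$ of the Kronecker quiver with $n$ arrows. It is flat on neither side. For $n=2$ it is derived Galois. For $n\geq3$ there is no spectral sequence $\Ext_\Gamma(\k,\HH(A,R))\Rightarrow\HH(R,R)$, for any action of $\Gamma$ on the spaces $\HH^q(A,R)$.
\end{theorem}

\subsection{Relation to the work of Negron, Liu--Nie--Zhou--Zhu, and others}
The proofs in \cite{N} and \cite{LNZZ} build a bimodule resolution of $R$ out of resolutions of $A$ and $\k$, and then give it a diagonal map. In \cite{LNZZ} faithful flatness is used to show that the Ehresmann--Schauenburg bialgebroid is projective over $A^e$. Cup products for semisimple $\Gamma$ had been treated by Liu, Ren and Wang \cite{LRW}. The results compare as follows.

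\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
& Extensions & Cup product & Bracket and powers\\\hline
\c{S}tefan & flat Galois & No & No\\\hline
Negron & smash products & Yes & No\\\hline
Liu--Ren--Wang & Galois, $\Gamma$ semisimple & Yes & No\\\hline
Liu--Nie--Zhou--Zhu & faithfully flat Galois & Yes & No\\\hline
This paper & Galois, $\Tor^A_{>0}(R,R)=0$ & Yes & Yes\\\hline
\end{tabular}
\end{center}

Several of our ingredients come from elsewhere. Sorting cochains by how many of their arguments lie in a subobject is an idea of Hochschild and Serre \cite{HS}, applied to crossed products by Guccione and Guccione \cite{GG}. Our double complex is the one which Cibils, Marcos, Redondo and Solotar \cite{CMRS} attach to a split algebra, taken for a particular split algebra. The complex $\sC$ and its product are Brzezi\'nski's \cite{Br}. He computed its cohomology for Galois extensions in degree zero, and in all degrees when $A=\k$.

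The row $q=0$ of our sequence is relative Hochschild cohomology. For this row, formulas of the kind in Theorem \ref{thm:E1} are known: see Kadison \cite{Ka} for the product, and Kowalzig \cite{Ko} for the bracket on $\Ext$ with coefficients in a braided commutative Yetter--Drinfeld algebra. Theorem \ref{thm:B} is modelled on Kudo's transgression theorem \cite{Ku}, and the operation $y\mapsto y^{[\ell]}$ on Hochschild cochains was studied by Tourtchine \cite{T}. The examples of Theorem \ref{thm:C} are suggested by Beilinson's resolution of the diagonal \cite{Be}.

\subsection{Contents}
Section \ref{sec:rem} fixes the standard operations on cochains. In Section \ref{sec:D} we attach a spectral sequence of Gerstenhaber algebras to an arbitrary subalgebra $A\subset R$. Section \ref{sec:inv} introduces the $\Gamma$-action and the model $\sC$. In Section \ref{sec:E1} we compute the first page for a derived Galois extension and prove Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:pow} and \ref{sec:ex}. The appendix contains a verification of signs.

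\section*{Conventions}
Unadorned $\ox$ and $\Hom$ are over $\k$, and $\Gamma$-modules are right modules. Subscripts on elements of $\Gamma$ and $R$ are Sweedler indices. We write $x^{a:b}$ for the list $x^a,\dots,x^b$ and $x^{[a,b]}$ for the product $x^a\cdots x^b$, which is $1$ when $a>b$. A Sweedler index on either symbol applies to each entry. Multiplications and module actions are all denoted $\mu$. Graded maps obey the Koszul sign rule, and $|f|$ is the total degree of $f$. Spectral sequences are cohomological, with $d_r$ of bidegree $(r,1-r)$.

\section{Reminder of the operations on cochains}\label{sec:rem}

Let $\Lambda$ be an algebra and $M$ a bimodule. On $C^n(\Lambda,M)=\Hom(\Lambda^{\ox n},M)$ we use the differential
\[
df=(-1)^{n+1}\sum_{i=0}^{n+1}(-1)^i\partial^if,
\]
where the $\partial^i$ are the usual cofaces. The product of $f\in C^m(\Lambda,M)$ and $g\in C^n(\Lambda,M')$ is
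\[
(fg)(x^{1:m+n})=(-1)^{mn}f(x^{1:m})\,g(x^{m+1:m+n})\in M\ox_\Lambda M'.
\]
It makes $C(\Lambda,B)$ a dg algebra for each algebra extension $B$.

For $f,g,h\in C(\Lambda,\Lambda)$, the circle product $f\circ g$ is the sum of all insertions of $g$ into a slot of $f$. The brace $f\{g,h\}$ is the sum of all insertions of $g$ and $h$, in this order, into two distinct slots. In both, inserting a cochain $c$ contributes the sign $(-1)^{a(|c|-1)}$, where $a$ is the number of arguments preceding those of $c$. The bracket
\[
[f,g]=f\circ g-(-1)^{(|f|-1)(|g|-1)}g\circ f
\]
makes $C(\Lambda,\Lambda)[1]$ a dg Lie algebra. One has $df=[\mu,f]$ and $fg=(-1)^{|f|}\mu\{f,g\}$, and the following identities hold \cite{G,GV}:
\begin{gather}
(fg)\circ h=f(g\circ h)+(-1)^{|g|(|h|-1)}(f\circ h)g,\label{eq:G1}\\
d(f\circ g)-df\circ g-(-1)^{|f|-1}f\circ dg=(-1)^{|f|-1}\big(fg-(-1)^{|f||g|}gf\big),\label{eq:G2}\\
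\begin{aligned}
&d(f\{g,h\})-(df)\{g,h\}-(-1)^{|f|-1}f\{dg,h\}-(-1)^{|f|+|g|}f\{g,dh\}\\
&\qquad=(-1)^{|f|+|g|-1}\big(f\circ(gh)-(f\circ g)h-(-1)^{(|f|-1)|g|}g(f\circ h)\big).
\end{aligned}\label{eq:G3}
\end{gather}
On cohomology, \eqref{eq:G2} gives graded commutativity, while \eqref{eq:G1} and \eqref{eq:G3} give the Poisson rule $[f,gh]=[f,g]h+(-1)^{(|f|-1)|g|}g[f,h]$. Thus $\HH(\Lambda,\Lambda)$ is a Gerstenhaber algebra.

Next let $Y$ be a non-negatively graded complex of $\Gamma$-modules. We let $C(\Gamma,Y)$ denote the double complex with terms $\Hom(\Gamma^{\ox p},Y^q)$, vertical differential $d_Y$, and horizontal differential
\begin{equation}\label{eq:dh}
(d_hf)(\gamma^{1:p+1})=(-1)^{p+q+1}\Big(\epsilon(\gamma^1)f(\gamma^{2:p+1})+\sum_{i=1}^p(-1)^if(\dots,\gamma^i\gamma^{i+1},\dots)+(-1)^{p+1}f(\gamma^{1:p})\cdot\gamma^{p+1}\Big).
\end{equation}
This is $\Hom_\Gamma(L,Y)$ for the bar resolution $L$ of $\k$. If $Y$ is a $\Gamma$-module dg algebra, the Alexander--Whitney diagonal on $L$ makes it a dg algebra. For $f$ and $g$ of bidegrees $(p,q)$ and $(p',q')$, and $n=p+p'$, the product is
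\begin{equation}\label{eq:cup}
(fg)(\gamma^{1:n})=(-1)^{p(p'+q')}\big(f(\gamma^{1:p})\cdot\gamma_1^{[p+1,n]}\big)\,g(\gamma_2^{p+1:n}).
\end{equation}
When $d_Y=0$ the cohomology is $\Ext_\Gamma(\k,Y)$ with its cup product, as in \cite[Section 5]{N}.

\section{A double complex for the Gerstenhaber bracket}\label{sec:D}

In this section $R$ is any algebra and $A$ is any subalgebra. Adjoin a central idempotent $t$ and put
\[
\tilde R=A\oplus Rt\subset R[t]/(t^2-t).
\]
Setting $t=1$ gives an algebra map $u:\tilde R\to R$, through which $R$-bimodules become $\tilde R$-bimodules. A \emph{word} is a tensor in $\tilde R^{\ox n}$ each of whose letters is either \emph{plain}, meaning in $A$, or \emph{marked}, meaning in $Rt$.

\begin{definition}
For an $R$-bimodule $M$, take $D(M)=C(\tilde R,M)$. Let $D^{p,q}(M)$ consist of the cochains supported on words with $p$ marked and $q$ plain letters.
\end{definition}

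A face of a word removes either one marked letter or one plain letter. So $d=d_h+d_v$, with $d_h$ of bidegree $(1,0)$ and $d_v$ of bidegree $(0,1)$, and $D(M)$ is a first quadrant double complex. The products $D(M)\ox D(M')\to D(M\ox_RM')$ are additive in bidegree.

The $\tilde R$-bimodule $R$ is isomorphic to the ideal $Rt$. We use this to view $D(R)$ as a subcomplex of $C(\tilde R,\tilde R)$. It is closed under products and insertions, and so it inherits the identities \eqref{eq:G1}--\eqref{eq:G3}.

\begin{proposition}\label{prop:D}
The map $u^*:C(R,M)\to D(M)$ is a quasi-isomorphism which preserves products. For $M=R$ it also preserves circle products and braces, and
\[
D^{p,q}\circ D^{p',q'}\subset D^{p+p'-1,q+q'},\qquad D^{p,q}\{D^{p',q'},D^{p'',q''}\}\subset D^{p+p'+p''-2,q+q'+q''}.
\]
\end{proposition}

\begin{proof}
Write $\mathbb{B}$ for the bimodule bar resolution. Since $t$ is a central idempotent, $t(\mathbb{B}\tilde R)t$ is a resolution of $t\tilde Rt\cong R$ by free $R$-bimodules, and $D(M)=\Hom_{R^e}(t(\mathbb{B}\tilde R)t,M)$. The map $t(\mathbb{B}\tilde R)t\to\mathbb{B}R$ induced by $u$ lifts the identity of $R$. It is therefore a homotopy equivalence, and so is $u^*$.

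Products are clearly preserved. Insertions are preserved because $u(rt)=r$. Finally, every value of a cochain in $D(R)$ is marked. Each insertion thus occupies exactly one marked slot, which gives the stated bidegrees.
\end{proof}

\begin{definition}\label{def:G}
A \emph{spectral sequence of Gerstenhaber algebras} is one in which each $E_r$, $r\geq2$, is a Gerstenhaber algebra for the total degree, with product of bidegree $(0,0)$ and bracket of bidegree $(-1,0)$. We require that $d_r$ be a graded derivation of both operations, and that the isomorphisms $E_{r+1}\cong\mathrm{H}(E_r)$ preserve both. The sequence \emph{converges to $\mathrm{H}$ as a Gerstenhaber algebra} if the filtration on $\mathrm{H}$ satisfies
\[
F^pF^{p'}\subset F^{p+p'},\qquad[F^p,F^{p'}]\subset F^{p+p'-1},
\]
and the isomorphism $E_\infty\cong\gr\,\mathrm{H}$ preserves both operations.
\end{definition}

\begin{notation}
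We let $E(M)$ denote the spectral sequence of the column filtration $F^pD(M)=\bigoplus_{i\geq p}D^{i,\bullet}(M)$.
\end{notation}

\begin{theorem}\label{thm:gen}
The sequence $E(M)$ converges to $\HH(R,M)$. There are natural associative pairings $E(M)\ox E(M')\to E(M\ox_RM')$ converging to the cup product. In particular $E(B)$ is multiplicative for each algebra extension $B$. The sequence $E(R)$ is one of Gerstenhaber algebras, and converges to $\HH(R,R)$ as a Gerstenhaber algebra.
\end{theorem}

\begin{proof}
The filtration is finite in each degree, so convergence follows from Proposition \ref{prop:D}. A pairing of filtered complexes induces a pairing of spectral sequences, which satisfies the Leibniz rule on each page and converges to the pairing on cohomology. We apply this to the products. We also apply it to the bracket on $D(R)[1]$, which is a filtered pairing for the shifted filtration $p\mapsto F^{p+1}$. By Proposition \ref{prop:D} the limiting operations are the usual ones on Hochschild cohomology.

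Associativity, antisymmetry and the Jacobi identity hold on cochains, and hence on all pages. It remains to check commutativity and the Poisson rule. It is enough to do so on $E_2$.

Take bihomogeneous $f,g,h\in D(R)$ in columns $p,p',p''$. In \eqref{eq:G2}, the terms involving $d_v$ lie in column $p+p'-1$ and all other terms lie in column $p+p'$. In \eqref{eq:G3} the corresponding columns are $p+p'+p''-2$ and $p+p'+p''-1$. Each identity therefore splits in two. The first halves say that $d_v$ is a derivation of the circle product and of the brace, so that these operations descend to $E_1$. The second halves then say that \eqref{eq:G2} and \eqref{eq:G3} hold on $E_1$ with $d_1$ in place of $d$. Identity \eqref{eq:G1} also holds on $E_1$. Hence $E_2=\mathrm{H}(E_1)$ is graded commutative and satisfies the Poisson rule.
\end{proof}

To describe the first page, let $\cD$ be the derived category of $A$-bimodules. It is monoidal under $\odot=\ox^{\mathbf{L}}_A$, with unit $A=R^{\odot0}$. Put $\Hom^q_\cD(X,Y)=\Hom_\cD(X,Y[q])$. Then $\HH^q(A,M)=\Hom^q_\cD(A,M)$, and the cup product of classes $z$ and $z'$ is $\mu(z\odot z')$.

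\begin{proposition}\label{prop:E1}
There are natural isomorphisms $E_1^{p,q}(M)\cong\Hom^q_\cD(R^{\odot p},M)$. Under them, for $f$ of bidegree $(p,q)$ and $g$ of bidegree $(p',q')$,
\begin{align}
d_1f&=(-1)^{p+q+1}\Big(\mu(1\odot f)+\sum_{i=1}^p(-1)^if(1^{\odot i-1}\odot\mu\odot1^{\odot p-i})+(-1)^{p+1}\mu(f\odot1)\Big),\label{eq:d1}\\
fg&=(-1)^{p(p'+q')}\mu(f\odot g),\label{eq:prod1}\\
f\circ g&=\sum_{i=1}^p(-1)^{(i-1)(p'-1)+(p-1)q'}f(1^{\odot i-1}\odot g\odot1^{\odot p-i}).\label{eq:circ1}
\end{align}
In the last formula both classes have coefficients in $R$.
\end{proposition}

The proof is a comparison of signs, and is given in the appendix.

\section{Hochschild cochains of a Galois extension as derived invariants}\label{sec:inv}

Now let $R$ be a $\Gamma$-comodule algebra with coinvariants $A$. Let $N$ be the space $R\ox\Gamma$ with the $R$-bimodule structure
\[
r(x\ox\gamma)r'=rxr'_0\ox\gamma r'_1.
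\]
Then $\beta:R\ox_AR\to N$ is a bimodule map, and left multiplication on the second factor is an action of $\Gamma$ on $N$ by bimodule maps. The complex $N\ox_R\mathbb{B}R$ is a free bimodule resolution of $N$.

\begin{definition}[{\cite[Sections 2 and 4]{Br}}]
For an $R$-bimodule $M$ take $\sC(M)=\Hom_{R^e}(N\ox_R\mathbb{B}R,M)$. Thus $\sC^n(M)=\Hom(\Gamma\ox R^{\ox n},M)$, with the usual cofaces in the variables from $R$, except that
\[
(\partial^0f)(\gamma,r^{1:n+1})=r^1_0\,f(\gamma r^1_1,r^{2:n+1}).
\]
For an algebra extension $B$, and $f\in\sC^m(B)$ and $g\in\sC^n(B)$, take $fg=(-1)^{mn}f\cup g$, where
\[
(f\cup g)(w\ox v)=f(w_0)\,g(w_1\ox v)\qquad(w\in\Gamma\ox R^{\ox m},\ v\in R^{\ox n}).
\]
Here $w\mapsto w_0\ox w_1$ is the tensor product coaction.
\end{definition}

The action on $N$ makes $\sC(M)$ a complex of right $\Gamma$-modules, with $(f\cdot\gamma)(\gamma',r^{1:n})=f(\gamma\gamma',r^{1:n})$. We define
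\[
\res:\sC(M)\to C(A,M),\qquad(\res f)(a^{1:n})=f(1,a^{1:n}).
\]

\begin{theorem}\label{thm:inv}
Let $R$ be any $\Gamma$-comodule algebra and $B$ an algebra extension of $R$.
\begin{enumerate}
\item $\sC(B)$ is a $\Gamma$-module dg algebra, and $\res$ is a map of dg algebras.
\item The map $f\mapsto\epsilon\ox f$ is a quasi-isomorphism of dg algebras $C(R,B)\to C(\Gamma,\sC(B))$.
\item The map $\res$ is a quasi-isomorphism for every bimodule $M$ if and only if $A\subset R$ is derived Galois.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Both bracketings of $f\cup g\cup h$ send $w\ox v\ox v'$ to $f(w_0)g(w_1\ox v_0)h(w_2v_1\ox v')$, and $\gamma\mapsto\epsilon(\gamma)1$ is a unit. Since $\rho$ is multiplicative and coassociative, $\partial^i(f\cup g)$ equals $\partial^if\cup g$ for $i\leq m$ and $f\cup\partial^{i-m}g$ for $i>m$. Also $\partial^{m+1}f\cup g$ and $f\cup\partial^0g$ both send $w\ox r\ox v$ to $f(w_0)r_0\,g(w_1r_1\ox v)$. The Leibniz rule follows. The unit is invariant, and
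\[
((f\cup g)\cdot\gamma)(w\ox v)=f(\gamma_1w_0)\,g(\gamma_2w_1\ox v)=\big((f\cdot\gamma_1)\cup(g\cdot\gamma_2)\big)(w\ox v).
\]
The map $\res$ respects cofaces and products because $A$ is coinvariant.

(2) The map $f\mapsto\epsilon\ox f$ identifies $C(R,B)$ with the dg subalgebra of invariants in $\sC(B)$. Each $\sC^n(B)$ is coinduced from $\k$, and so is an injective $\Gamma$-module. The rows of the first quadrant double complex $C(\Gamma,\sC(B))$ therefore resolve these invariants.

(3) We have $\res=\Hom_{R^e}(\kappa,M)$ for the chain map
\[
\kappa:R\ox_A\mathbb{B}A\ox_AR\to N\ox_R\mathbb{B}R,\qquad r\ox a^{1:n}\ox r'\mapsto(r\ox1)\ox a^{1:n}\ox r'.
\]
The source has homology $\Tor^A(R,R)$, and $\kappa$ induces $\beta$ in degree zero. So $\kappa$ is a quasi-isomorphism exactly when the extension is derived Galois. In that case it is a homotopy equivalence, since both sides are bounded above complexes of free bimodules. Conversely, for $M=\Hom(R^e,\k)$ the map $\res$ is the linear dual of $\kappa$.
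\end{proof}

Suppose the extension is derived Galois. Then $\res$ identifies $\Ext_{R^e}(N,M)$ with $\HH(A,M)$, and we use it to give the latter a $\Gamma$-action. By (1), $\HH(A,B)$ is a $\Gamma$-module algebra. To be explicit, let $e_\gamma:A\to N$ be the map $a\mapsto a\ox\gamma$. Each $z\in\HH^q(A,M)$ comes from a unique $\zeta\in\Ext^q_{R^e}(N,M)$, and in $\cD$ we have
\begin{equation}\label{eq:action}
z=\zeta e_1,\qquad z\cdot\gamma=\zeta e_\gamma.
\end{equation}
On $M^A=\HH^0(A,M)$ this is the Miyashita--Ulbrich action used in \cite{St}. For a smash product it is $m\cdot\gamma=S(\gamma_1)m\gamma_2$.

\begin{remark}
The two filtrations of $C(\Gamma,\sC(B))$ give both of the multiplicative spectral sequences of \cite[Theorem 1.1]{N}, now for any derived Galois extension. The second one, $'E_1=\Ext_\Gamma(\k,\RHom_{A^e}(A,B))$, depends on the model chosen for $\RHom$. For our model it is concentrated along one edge.
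\end{remark}

\section{The product and bracket in terms of $\Gamma$}\label{sec:E1}

Throughout this section $A\subset R$ is derived Galois.

For $X\in\cD$ and a vector space $V$, the object $X\ox V$ is a direct sum of copies of $X$. Hence $(X\ox V)\odot Y=(X\odot Y)\ox V=X\odot(Y\ox V)$, and
\[
\Hom(V,\HH^q(A,M))=\Hom^q_\cD(A\ox V,M).
\]
For $\varphi$ in this space put $\varphi^\sharp=\mu(1\odot\varphi):R\ox V\to M$. This morphism commutes with left multiplication by $R$.

We will write composites in $\cD$ with variables, so that $\varphi^\sharp$ appears as $r\ox v\mapsto r\varphi(v)$. Such an expression means: apply the indicated coactions and linear maps of vector space factors, then apply $\varphi$ in the indicated position, and then multiply. Two graded morphisms occurring side by side are combined with $\odot$. Vector space factors may be moved freely, while bimodule factors are never permuted. The axioms for a comodule algebra and for a bimodule remain valid in this notation. Indeed, a degree zero morphism from a complex in non-positive degrees to a bimodule is determined by its effect on $\mathrm{H}^0$.

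Let $\rho_p:R^{\odot p}\to R\ox\Gamma^{\ox p}$ be the morphism $r^{1:p}\mapsto r_0^{[1,p]}\ox r_1^{1:p}$. For $f\in\Hom(\Gamma^{\ox p},\HH^q(A,M))$ define $\hat f=f^\sharp\rho_p$, that is,
\[
\hat f(r^{1:p})=r_0^{[1,p]}\,f(r_1^{1:p}).
\]

\begin{lemma}\label{lem:key}
Let $M$ be an $R$-bimodule.
\begin{enumerate}
\item The map $f\mapsto\hat f$ is a bijection $\Hom(\Gamma^{\ox p},\HH^q(A,M))\to\Hom^q_\cD(R^{\odot p},M)$.
\item For $z\in\HH^q(A,M)$ we have $zr=r_0(z\cdot r_1)$, as elements of $\Hom^q_\cD(R,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cD'$ be the derived category of $R$-$A$-bimodules, and consider there the morphism
\[
\theta_p:R\odot R^{\odot p}\to R\ox\Gamma^{\ox p},\qquad r\ox r^{1:p}\mapsto rr_0^{[1,p]}\ox r_1^{1:p}.
\]
The derived Galois condition says that $\theta_1$ is invertible. Up to the order of the vector space factors, $\theta_p$ is the composite of $\theta_{p-1}\odot1$ and $\theta_1\ox\Gamma^{\ox p-1}$. So every $\theta_p$ is invertible.

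The functor $R\odot-:\cD\to\cD'$ is left adjoint to restriction. The adjoint of $f$ is $f^\sharp$, and the adjoint of $\hat f$ is $f^\sharp\theta_p$. Thus $f\mapsto\hat f$ corresponds to precomposition with an isomorphism.

(2) Write $z=\zeta e_1$ as in \eqref{eq:action}. The action maps $X\odot R\to X$ and $R\odot X\to X$ are natural for $X$ in the derived category of $R$-bimodules, so they commute with $\zeta$. The two sides of the equation are therefore the composites of $\zeta$ with the maps $R\to N$ given by $r\mapsto(1\ox1)r$ and $r\mapsto r_0(1\ox r_1)$. Both maps equal $\rho$.
\end{proof}

\begin{notation}\label{not:coact}
From now on $R\ox\Gamma$ denotes a direct sum of copies of the regular $R$-bimodule. Since $\rho$ is a map of $A$-bimodules, each $z\in\HH^{q'}(A,R)$ gives a class $\rho z\in\HH^{q'}(A,R\ox\Gamma)$, which we denote $z_0\ox z_1$. For $\gamma\in\Gamma$ and $\varphi\in\Hom(\Gamma,\HH^q(A,R))$ we put
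\begin{equation}\label{eq:pairing}
(z_0\cdot\gamma)\,\varphi(z_1):=(-1)^{qq'}\varphi^\sharp\big((\rho z)\cdot\gamma\big)\in\HH^{q+q'}(A,R),
\end{equation}
where the right side is a composite in $\cD$.

Suppose that $\Gamma$ is finite dimensional, or that $A$ has a resolution by finitely generated projective bimodules. Then $\HH(A,R\ox\Gamma)=\HH(A,R)\ox\Gamma$, so $z_0\ox z_1$ is a finite sum and $\HH(A,R)$ is a comodule in the usual sense. By the Koszul rule, the left side of \eqref{eq:pairing} then has its literal meaning as a sum of cup products. We make no such assumption below.
\end{notation}

\begin{theorem}\label{thm:E1}
Proposition \ref{prop:E1} and Lemma \ref{lem:key} give a natural isomorphism of complexes
\[
E_1(M)\cong C(\Gamma,\HH(A,M)),
\]
under which products are given by \eqref{eq:cup}. For $M=R$, the circle product of $f$ and $g$, of bidegrees $(p,q)$ and $(p',q')$, is
\begin{equation}\label{eq:circle}
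(f\circ g)(\gamma^{1:n})=\sum_{i=1}^p(-1)^{(i-1)(p'-1)+(p+q-1)q'}\big(z_0\cdot\gamma_1^{[j+1,n]}\big)\,f\big(\gamma^{1:i-1},\ \gamma_1^{[i,j]}z_1,\ \gamma_2^{j+1:n}\big).
\end{equation}
Here $n=p+p'-1$, and in the $i$th term $j=i+p'-1$ and $z=g(\gamma_2^{i:j})$.
\end{theorem}

\begin{proof}
We evaluate the formulas of Proposition \ref{prop:E1} on $\hat f$ and $\hat g$. The three kinds of terms in \eqref{eq:d1} are
\begin{align*}
r^1\hat f(r^{2:p+1})&=r_0^{[1,p+1]}\,\epsilon(r^1_1)f(r_1^{2:p+1}),\\
\hat f(\dots,r^ir^{i+1},\dots)&=r_0^{[1,p+1]}\,f(\dots,r^i_1r^{i+1}_1,\dots),\\
\hat f(r^{1:p})\,r^{p+1}&=r_0^{[1,p+1]}\big(f(r_1^{1:p})\cdot r_1^{p+1}\big).
\end{align*}
These equalities use counitality, multiplicativity of $\rho$, and Lemma \ref{lem:key}(2) respectively. So $d_1$ is given by \eqref{eq:dh}.

For the product take $n=p+p'$. Lemma \ref{lem:key}(2) and coassociativity give
\[
r_0^{[1,p]}f(r_1^{1:p})\,r_0^{[p+1,n]}g(r_1^{p+1:n})=r_0^{[1,n]}\big(f(r_1^{1:p})\cdot r_1^{[p+1,n]}\big)\,g(r_2^{p+1:n}).
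\]
The left side is $\mu(\hat f\odot\hat g)$, so \eqref{eq:prod1} becomes \eqref{eq:cup}.

For the circle product take $n=p+p'-1$ and fix $i$. As $\rho$ is multiplicative and coassociative, the morphism
\[
\rho_p(1^{\odot i-1}\odot\hat g\odot1^{\odot p-i}):R^{\odot n}\to R\ox\Gamma^{\ox p}
\]
is given, with $z=g(r_2^{i:j})$, by
\[
r^{1:n}\mapsto r_0^{[1,j]}\,z_0\,r_0^{[j+1,n]}\ox\big(r_1^{1:i-1},\ r_1^{[i,j]}z_1,\ r_1^{j+1:n}\big).
\]
Apply Lemma \ref{lem:key}(2) to the bimodule $R\ox\Gamma$ and the class $\rho z$. The expression becomes
\[
r_0^{[1,n]}\big(z_0\cdot r_1^{[j+1,n]}\big)\ox\big(r_1^{1:i-1},\ r_1^{[i,j]}z_1,\ r_2^{j+1:n}\big).
\]
Now compose with $f^\sharp$, which commutes with left multiplication by $r_0^{[1,n]}$. By \eqref{eq:pairing} we obtain $\hat f(1^{\odot i-1}\odot\hat g\odot1^{\odot p-i})=\hat h$, where
\[
h(\gamma^{1:n})=(-1)^{qq'}\big(z_0\cdot\gamma_1^{[j+1,n]}\big)\,f\big(\gamma^{1:i-1},\ \gamma_1^{[i,j]}z_1,\ \gamma_2^{j+1:n}\big),\qquad z=g(\gamma_2^{i:j}).
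\]
Substituting in \eqref{eq:circ1} gives \eqref{eq:circle}.
\end{proof}

\begin{corollary}\label{cor:main}
For every algebra extension $B$ of $R$, the sequence $E(B)$ is multiplicative and converges to $\HH(R,B)$ as an algebra. Its second page is the bigraded algebra $\Ext_\Gamma(\k,\HH(A,B))$. The sequence $E(R)$ is one of Gerstenhaber algebras and converges to $\HH(R,R)$ as such. Its bracket on $E_2$ is induced by $f\circ g-(-1)^{(|f|-1)(|g|-1)}g\circ f$, with $\circ$ as in \eqref{eq:circle}.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:gen} and \ref{thm:E1}.
\end{proof}

\begin{corollary}
Each left $R$-module $X$ has a multiplicative spectral sequence
\[
E_2=\Ext_\Gamma(\k,\Ext_A(X,X))\Rightarrow\Ext_R(X,X),
\]
and the convergence respects the Yoneda product.
\end{corollary}

\begin{proof}
Take $B=\End_\k(X)$. For any algebra $\Lambda$ acting on $X$ there is an isomorphism of graded algebras $\HH(\Lambda,\End_\k(X))\cong\Ext_\Lambda(X,X)$ \cite[Section 7]{N}.
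\end{proof}

We now compare $E(M)$ with the earlier constructions. \c{S}tefan's sequence is the Grothendieck spectral sequence of the composite $M\mapsto M^A\mapsto\Hom_\Gamma(\k,M^A)$.

\begin{proposition}\label{prop:compare}
From the second page on, $E(M)$ is naturally isomorphic to this Grothendieck spectral sequence and to the column spectral sequence of $C(\Gamma,\sC(M))$. For a smash product it is also isomorphic to the sequence of \cite{N}.
\end{proposition}

\begin{proof}
Let $G(M)$ be one of the double complexes $D(M)$, $C(\Gamma,\sC(M))$, or $C(\Gamma,\Hom_{A^e}(K,M))$ for an equivariant resolution $K$ as in \cite{N}. In each case $G$ is an exact functor of $M$, and its vertical cohomology in bidegree $(p,q)$ is $\Hom(\Gamma^{\ox p},\HH^q(A,M))$. The row $q=0$ of this cohomology is the complex $C(\Gamma,M^A)$. The higher rows vanish for injective $M$, since $\HH^q(A,M)=\Ext^q_{R^e}(N,M)$. So, for an injective bimodule resolution $M\to I$, the maps of total complexes
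\[
G(M)\longrightarrow G(I)\longleftarrow\Hom_\Gamma(L,I^A)
\]
are quasi-isomorphisms for each fixed $p$. They induce isomorphisms of spectral sequences from $E_1$ on.

Let $J$ be a Cartan--Eilenberg injective resolution of the complex of $\Gamma$-modules $I^A$, and consider
\[
\Hom_\Gamma(L,I^A)\longrightarrow\Hom_\Gamma(L,J)\longleftarrow\Hom_\Gamma(\k,J).
\]
Filter by the sum of the degree in $L$ and the resolution degree in $J$. On $E_2$ these maps are the usual isomorphisms between the projective and injective computations of $\Ext_\Gamma(\k,\mathrm{H}(I^A))$. The complex on the right gives the Grothendieck spectral sequence. Finally, replacing $L$ by another projective resolution, as is allowed in \cite{N}, changes nothing from $E_2$ on.
\end{proof}

\begin{remark}
Let $\delta:\Gamma\to\k$ be a $1$-cocycle, viewed in $E_1^{1,0}$, and let $z\in\HH^q(A,R)$ be invariant. Formula \eqref{eq:circle} gives $[\delta,z]=z_0\delta(z_1)$. For $R=A\#\mathbb{Z}$, with generator $\phi$ and $\delta(\phi^n)=n$, this is multiplication by $n$ on $\HH(A,A\phi^n)^{\mathbb{Z}}$. So the bracket can really lower the filtration.

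As with the product, $E_\infty$ records only the leading term of the bracket. When $\Gamma$ is semisimple this term is zero, and one must return to the double complex $D(R)$ for the full bracket.
\end{remark}

\section{Differentials of powers in positive characteristic}\label{sec:pow}

Assume $\k$ has characteristic $\ell>0$. Call an element \emph{even} if its total degree is even; when $\ell=2$ we apply the term to all homogeneous elements. For $y$ in $D(R)$ or $E_1(R)$ let $y^{[\ell]}=(\cdots(y\circ y)\circ\cdots)\circ y$, with $\ell$ factors. The next lemma and theorem hold for any subalgebra $A\subset R$.

\begin{lemma}\label{lem:pow}
Let $x\in D(R)$ be even and put $y=dx$. Define an operator on $D(R)$ by $T(f)=xf-f\circ y$. Then $d(T^\ell(1))=y^{[\ell]}$, where $1$ is the unit of $D(R)$.
\end{lemma}

\begin{proof}
Signs may be ignored when $\ell=2$, so we treat $x$ as having even degree and $y$ as having odd degree. For $z$ of odd degree put $P_z(f)=(-1)^{|f|}fz$. Since $dy=0$, identity \eqref{eq:G2} reads
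\[
d(f\circ y)-(df)\circ y=yf-P_y(f).
\]
Together with $d(xf)-x\,df=yf$ this gives $Td-dT=-P_y$.

Left multiplication by $x$ commutes with $P_z$, and $f\mapsto f\circ y$ is an even derivation of the product by \eqref{eq:G1}. Hence $TP_z-P_zT=-P_{z\circ y}$. In characteristic $\ell$ we have $\mathrm{ad}(T^\ell)=(\mathrm{ad}\,T)^\ell$ in the algebra of linear operators. Therefore
\[
T^\ell d-dT^\ell=(\mathrm{ad}\,T)^{\ell-1}(-P_y)=(-1)^\ell P_{y^{[\ell]}}=-P_{y^{[\ell]}}.
\]
Evaluating at the cocycle $1$ proves the claim.
\end{proof}

For $\xi\in E_1^{p,\bullet}$ and $\eta\in E_1^{p+r,\bullet}$, we write $d_r\xi=\eta$ when both classes survive to $E_r$ and the equation holds there. By the construction of the spectral sequence, this means that there is a cochain $x\in F^p$ with $dx\in F^{p+r}$, such that the component of $x$ in column $p$ represents $\xi$ and the component of $dx$ in column $p+r$ represents $\eta$.

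\begin{theorem}\label{thm:kudo}
Let $\xi\in E_1(R)$ be even and bihomogeneous, and suppose $d_r\xi=\eta$ with $r\geq2$. Then $\xi^\ell$ survives to $E_{\ell(r-1)+1}$ and $d_{\ell(r-1)+1}(\xi^\ell)=\eta^{[\ell]}$.
\end{theorem}

\begin{proof}
Choose $x$ as above, and let $y=dx$ and $w=T^\ell(1)$. Multiplication by $x$ raises the filtration by $p$. By Proposition \ref{prop:D}, the operator $f\mapsto f\circ y$ raises it by $p+r-1\geq p+1$. Thus $w\in F^{\ell p}$ and $w\equiv x^\ell$ modulo $F^{\ell p+1}$, so the leading component of $w$ represents $\xi^\ell$.

By Lemma \ref{lem:pow}, $dw=y^{[\ell]}$. By Proposition \ref{prop:D} this cochain has filtration
\[
\ell(p+r)-(\ell-1)=\ell p+\ell(r-1)+1,
\]
and its component in that column represents $\eta^{[\ell]}$.
\end{proof}

\begin{corollary}
Let $A\subset R$ be derived Galois and let $\xi\in E_2^{p,q}(R)$ be even. Then $\xi^{\ell^j}$ survives to $E_{\ell^j+1}$. If $\k$ has projective dimension at most $\ell^j$ over $\Gamma$, then $\xi^{\ell^j}$ is a permanent cycle.
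\end{corollary}

\begin{proof}
Start from $r=2$ and apply the theorem $j$ times. Each application multiplies $r-1$ by $\ell$. Under the last hypothesis $E_2$ vanishes beyond column $\ell^j$, so $d_r=0$ for $r>\ell^j$.
\end{proof}

\section{Galois extensions which are not flat}\label{sec:ex}

The field $\k$ is again arbitrary. Fix $n\geq2$, let $G=GL_n$, and let $P\subset G$ be the stabilizer of the first coordinate line. Take $O=\mathcal{O}(G)$ and $\Gamma=\mathcal{O}(P)$, with the coaction on $O$ dual to right multiplication. Let $x_1,\dots,x_n\in O$ be the entries of the first column, let $V$ be their span, and let $\chi\in\Gamma$ be the upper left entry. Then $\chi$ is grouplike and $\rho(x_a)=x_a\ox\chi$. Since $G/P=\mathbb{P}^{n-1}$, we have
\[
\{s\in O:\rho(s)=s\ox\chi^j\}=\mathrm{H}^0(\mathbb{P}^{n-1},\mathcal{O}(j)).
\]
This space is $0$, $\k$ and $V$ for $j=-1$, $0$ and $1$ respectively.

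Give $R=M_2(O)$, with matrix units $e_{ij}$, the comodule algebra structure $\rho(se_{ij})=s_0e_{ij}\ox s_1\chi^{i-j}$. Its coinvariants form the Kronecker algebra
\[
A=\begin{pmatrix}\k&V\\0&\k\end{pmatrix}.
\]

\begin{theorem}\label{thm:ex}
The extension $A\subset R$ is $\Gamma$-Galois, and is neither left nor right flat. It is derived Galois if and only if $n=2$. For $n\geq3$ there is no spectral sequence
\[
E_2^{p,q}=\Ext^p_\Gamma(\k,\HH^q(A,R))\Rightarrow\HH^{p+q}(R,R),
\]
whichever $\Gamma$-module structures are placed on the $\HH^q(A,R)$.
\end{theorem}

\begin{proof}
The path algebra $A$ has the projective bimodule resolution
\begin{equation}\label{eq:kron}
0\to Ae_{11}\ox V\ox e_{22}A\to(Ae_{11}\ox e_{11}A)\oplus(Ae_{22}\ox e_{22}A)\to A\to0,
\end{equation}
in which $e_{11}\ox v\ox e_{22}\mapsto(e_{11}\ox ve_{12},-ve_{12}\ox e_{22})$. Apply $R\ox_A-\ox_AR$ to compute $\Tor^A(R,R)$. In $O\ox O$ write $x_a$ for $x_a\ox1$ and $y_a$ for $1\ox x_a$. The resulting complex splits according to the row $i$ of the left factor and the column $j$ of the right factor. Each of the four summands is
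\[
\psi=\begin{pmatrix}y_1&\cdots&y_n\\-x_1&\cdots&-x_n\end{pmatrix}:(O\ox O)^n\to(O\ox O)^2.
\]

Let $c\mapsto\bar c$ be the surjection $O\ox O\to O\ox\Gamma$ dual to the closed embedding $G\times P\to G\times G$, $(g,h)\mapsto(g,gh)$. On the $(i,j)$ summand, $\beta$ is the map
\[
\operatorname{coker}\psi\to O\ox\Gamma,\qquad(c,c')\mapsto\chi^{1-j}(\bar c+\chi\bar c').
\]
The $x_a$ generate the unit ideal, so we may test bijectivity after inverting each $x_a$ in turn. The cokernel is then generated by the first basis vector, subject to the relations $y_b-x_by_a/x_a$ for $b\neq a$. These equations say that the first column of $g'$ is a multiple of the first column of $g$, or equivalently that $g^{-1}g'\in P$. So they generate the ideal of $G\times P$, and $\beta$ is bijective.

Right multiplication gives an injection of left $A$-modules $Ae_{11}\ox V\to Ae_{22}$. After tensoring with $R$ it becomes an $O$-linear map $O^{2n}\to O^2$, which cannot be injective. The same argument applies to $V\ox e_{22}A\to e_{11}A$. Hence $R$ is flat on neither side.

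The only higher $\Tor$ which can be nonzero is $\Tor_1^A(R,R)=(\ker\psi)^4$. The ring $O\ox O$ is a domain, and $\psi$ has rank $2$ over its field of fractions. Thus $\ker\psi=0$ exactly when $n=2$.

Finally, \eqref{eq:kron} shows that $\HH^q(A,R)=0$ for $q>1$. The ring $\Gamma$ is regular of dimension $\dim P=n^2-n+1$. So any second page of the stated form vanishes in total degrees above $n^2-n+2$. On the other hand, Morita invariance and the Hochschild--Kostant--Rosenberg theorem give
\[
\HH^{n^2}(R,R)\cong\HH^{n^2}(O,O)\cong{\textstyle\bigwedge^{n^2}_O}\mathrm{Der}(O)\neq0.
\]
For $n\geq3$ we have $n^2>n^2-n+2$, so no such spectral sequence exists.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:E1}]
Let $K=\mathbb{B}A$, with augmentation $\tau:K\to A$, and put
\[
K_{(p)}=K\ox_AR\ox_AK\ox_A\cdots\ox_AR\ox_AK\qquad(p\text{ copies of }R).
\]
This complex represents $R^{\odot p}$. A word with $p$ marked letters has $p+1$ blocks of plain letters, possibly empty, which we number $0,\dots,p$. Reading the $i$th block as a generator of the $i$th copy of $K$ identifies $K_{(p)}$ with the free $A$-bimodule on the span of these words.

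For a word $w$, let $\nu(w)$ count the pairs consisting of a plain letter and a marked letter to its right. To $f\in D^{p,q}(M)$ we assign the degree $q$ bimodule map
\[
f':K_{(p)}\to M,\qquad f'(w)=(-1)^{\nu(w)}f(w).
\]

\emph{The vertical differential.} The faces of $w$ which involve a plain letter are exactly the terms of the differential $\partial$ of $K_{(p)}$. For a face in block $i$, the sign in the bar complex of $\tilde R$ differs from the sign in $K_{(p)}$ by $(-1)^i$, and the face lowers $\nu$ by $p-i$. Hence
\[
(d_vf)'=(-1)^{p+q+1}(-1)^pf'\partial=-(-1)^qf'\partial.
\]
So the $p$th column is isomorphic to $\Hom_{A^e}(K_{(p)},M)$, and its cohomology is as claimed.

\emph{The horizontal differential.} Let $w$ have $p+1$ marked letters. Its remaining faces correspond to its empty blocks. If block $i$ is empty and is preceded by $a$ plain letters, then the face has sign $(-1)^{i+a}$ and lowers $\nu$ by $a$. Thus $(d_hf)'$ is $(-1)^{p+q+1}$ times an alternating sum over $0\leq i\leq p+1$. The $i$th term applies $\tau$ to the $i$th copy of $K$ and multiplies the adjacent copies of $R$. At the two ends it instead lets the outer copy of $R$ act on $M$. This is \eqref{eq:d1}.

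\emph{The product.} The deconcatenation map $\omega:K\to K\ox_AK$ satisfies $(\tau\ox1)\omega=(1\ox\tau)\omega=1$, and so represents the unit isomorphism $A\cong A\odot A$. Applied in block $p$ it gives the chain map
\[
K_{(p+p')}\to K_{(p)}\ox_AK_{(p')},\qquad w\mapsto\textstyle\sum w_1\ox w_2,
\]
where the sum is over factorizations $w=w_1w_2$ with $p$ marked letters in $w_1$. This map represents the canonical isomorphism $R^{\odot p+p'}\cong R^{\odot p}\odot R^{\odot p'}$. For $w_1$ and $w_2$ of types $(p,q)$ and $(p',q')$ we have $\nu(w)=\nu(w_1)+\nu(w_2)+qp'$. The Koszul sign in $f'\ox g'$ is $(-1)^{qq'}$. So $(fg)'$ differs from $\mu(f'\ox g')$ by the sign with exponent
\[
(p+q)(p'+q')+qp'+qq'\equiv p(p'+q')\pmod2.
\]
This is \eqref{eq:prod1}.

\emph{The circle product.} Let $g$ be a $d_v$-cocycle. The morphism $1^{\odot i-1}\odot g\odot1^{\odot p-i}$ is represented by
\[
K_{(p+p'-1)}\to K_{(i-1)}\ox_AK_{(p')}\ox_AK_{(p-i)}\xrightarrow{1\ox g'\ox1}K_{(i-1)}\ox_AR\ox_AK_{(p-i)}=K_{(p)},
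\]
where the first map sums over factorizations $w=w_1w_2w_3$. After composing with $f'$, the terms are those of $(f\circ g)'(w)$ in which the value of $g$ is the $i$th marked argument of $f$.

Suppose $w_1$ has $a$ plain letters and $w_2$ has $q'$. The sign of this term in $f\circ g$ has exponent $(i-1+a)(p'+q'-1)$. The Koszul sign in $1\ox g'\ox1$ has exponent $aq'$. For any marked letter $c$ we have
\[
\nu(w)=\nu(w_1cw_3)+\nu(w_2)+a(p'-1)+q'(p-i).
\]
The total exponent is therefore
\[
(i-1+a)(p'+q'-1)+aq'+a(p'-1)+q'(p-i)\equiv(i-1)(p'-1)+(p-1)q'\pmod2.
\]
It does not depend on $a$, and \eqref{eq:circ1} follows.
\end{proof}

\end{document}
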